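\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Flows without recurrence on covering spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed manifold of dimension at least five whose fundamental group is non-amenable and either word hyperbolic or linear. We prove that $M$ carries a flow whose lift to the universal covering has no chain recurrent points if and only if $\chi(M)=0$. In general the recurrence can be reduced to $|\chi(M)|$ hyperbolic zeros, so that no inequality of Morse--Novikov type holds on such coverings. If $\dim M\geq 6$, $\chi(M)=0$ and $\pi_1(M)$ maps onto $\Z$ with finitely generated kernel, the flow can be chosen to preserve volume.
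\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Conley \cite{Conl}, a flow on a closed manifold $M$ has a Lyapunov function which decreases strictly outside the chain recurrent set $R$. Farber, Kappeler, Latschev and Zehnder \cite{FKLZ1, FKLZ2} looked inside $R$ with the help of a covering. To a class $\xi\in H^1(M;\R)$ they attach the set $R_\xi\subset R$ of points which remain chain recurrent on the abelian covering defined by $\xi$, and they construct Lyapunov 1-forms relative to $R_\xi$. Their results extend those of Schwartzman \cite{Sc} and Fried \cite{Fr}, and were developed further by Latschev \cite{Lat} and Marty \cite{Ma}.

The purpose of this theory is to let the topology of $M$ force recurrence on the covering, through the Novikov inequalities and Farber's Lusternik--Schnirelman theory \cite{Fa}. The strongest conclusion of this kind would concern the universal covering, and would produce contractible closed pseudo-orbits. One is thus led to ask which manifolds carry a flow with no chain recurrence on the universal covering.

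Wilson's plugs \cite{Wi} destroy closed orbits but not closed pseudo-orbits, so they are of no help here. The familiar examples rely on special structure: suspensions, geodesic flows in negative curvature, and quasigeodesic flows on hyperbolic 3-manifolds \cite{FM, Ca}. On amenable coverings every non-zero $L^2$-Betti number is an obstruction (Proposition \ref{amen}).

In this paper we show that for a large class of non-amenable coverings, in dimension at least five, the Euler characteristic is the only obstruction. This applies to all closed negatively curved manifolds of these dimensions. It also applies to connected sums of two or more copies of $S^1\times S^{n-1}$, although their first Novikov numbers and first $L^2$-Betti numbers are positive. A second theorem gives volume preserving flows of this kind; for them every point is chain recurrent on $M$ and none on the covering.

The proof refines Asimov's round handle decompositions \cite{As}. A round handle with contractible core contains a contractible closed orbit. We enlarge it to a thickening of (pair of pants)$\times S^1$ and fill this with the geodesic flow of a hyperbolic pair of pants. Geodesic flows of surfaces with boundary were used as building blocks, for another purpose, by Handel and Thurston \cite{HT}.

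Our method does not cover dimensions three and four, and we do not claim that the flows are quasigeodesic.

\section{Definition}

Let $V$ be a smooth vector field on a closed connected Riemannian manifold $M$ of dimension $n$. Let $p:\hat M\to M$ be a connected regular covering with group $Q$. We call a loop in $M$ {\it trivial} if it lifts to a closed loop in $\hat M$.

\begin{definition}
A $\delta$-path of $V$ is a piecewise smooth curve $c$, defined on an interval of positive length, with $|\dot c-V(c)|<\delta$. A $\delta$-loop is a closed $\delta$-path. The set $R_p(V)$ consists of the points which lie on a trivial $\delta$-loop for every $\delta>0$.
\end{definition}

A $\delta$-loop, traversed several times, can be cut into a closed chain in the sense of Conley. Conversely, the jumps of a chain can be spread over unit time intervals. Hence $R_p(V)$ is the projection of the chain recurrent set of the lifted flow, taken with respect to the lifted metric. For the covering defined by $\xi$ it is the set $R_\xi$ of \cite{FKLZ2}. It contains all zeros of $V$.

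\begin{lemma}\label{compact}
If $U$ is an open set containing $R_p(V)$, then for small $\delta$ every trivial $\delta$-loop lies in $U$.
\end{lemma}

\begin{proof}
Otherwise there are trivial $\delta_i$-loops, $\delta_i\to0$, through points $y_i$ which converge to some $y\notin U$. Repeating the loops, we may assume that their periods are at least $1$. Displace the $i$-th loop during a time interval of length $1/2$ so that it passes through $y$. This gives trivial $\delta_i'$-loops with $\delta_i'\to0$. Thus $y\in R_p(V)$, a contradiction.
\end{proof}

So $R_p(V)$ is empty if and only if, for some $\delta$, there are no trivial $\delta$-loops. This condition is $C^0$-open. If it fails and $n\geq3$, then arbitrarily $C^0$-small perturbations of $V$ have a zero or a trivial closed orbit: when $V$ has no zeros, a $\delta$-loop can be made smooth and embedded and then turned into an orbit.

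If $R_p(V)$ is empty, every lifted orbit leaves every compact set in both time directions. By the non-compact version of Conley's theorem \cite{BS} there is then a smooth function on $\hat M$ whose derivative along the lifted field is negative everywhere.

\section{Necessary Conditions}

The following statement shows what happens on amenable coverings. It serves only for comparison. The proof is a F\o lner set argument in the manner of Cheeger and Gromov \cite{CG}; related inequalities for Morse functions on amenable coverings are proved in \cite{KKT}. We refer to \cite{Lu} for von Neumann dimension and $L^2$-Betti numbers.

\begin{prop}\label{amen}
If $R_p(V)$ is empty then $\chi(M)=0$. If in addition $Q$ is amenable, all $L^2$-Betti numbers of the covering $p$ vanish.
\end{prop}

\begin{proof}
The first assertion is the Poincar\'e--Hopf theorem. By Lemma \ref{compact} there is $\epsilon>0$ such that the time-one map of the lifted flow has no closed $\epsilon$-pseudo-orbits. Take a fine triangulation of $M$ and a close cellular approximation of the time-one map. Its lift induces an equivariant chain map $T$ of $\hat M$, equivariantly chain homotopic to the identity. For $k$-simplices write $\sigma\to\tau$ if $\tau$ occurs in $T\sigma$. If the triangulation is fine enough, this directed graph has no cycles, because the barycentres along a cycle would form a closed $\epsilon$-pseudo-orbit.

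Let $N$ be the kernel of $I-T$ on square summable $k$-chains. Choose a lift of each $k$-simplex of $M$, and let $E$ be the set of translates of these lifts by a F\o lner set $S\subset Q$. Let $E_0$ consist of those $\tau\in E$ for which $\sigma\to\tau$ for some $\sigma\notin E$. Then $|E_0|=o(|S|)$. An element of $N$ which vanishes on $E_0$ vanishes on $E$; otherwise we could follow arrows backwards forever inside $E$ and find a cycle. Denoting orthogonal projections by $\Pi$, we get
$$|S|\dim_Q N=\operatorname{tr}(\Pi_E\Pi_N\Pi_E)\leq\dim\Pi_E(N)\leq|E_0|.$$
Hence $N=0$. So $I-T$ maps the $k$-cycles injectively into the closure of the $k$-boundaries, and these two spaces have the same von Neumann dimension.
\end{proof}

\section{Freely linked groups}

Non-amenability of $Q$ alone cannot be enough for our purpose. If $Q$ is a torsion group, every loop has a trivial multiple, and so $R_p(V)=R\neq\emptyset$. We use the following condition. Call $(a,b)$ a {\it free pair} if $a,b$ is a basis of a free subgroup of rank two.

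\begin{definition}\label{linked}
A group is freely linked if it has generators $x_1,\dots,x_r$, $r\geq2$, such that for each $i\geq2$ there are $a,b\in\langle x_1,\dots,x_{i-1}\rangle$ for which $(a,\,x_ibx_i^{-1})$ is a free pair.
\end{definition}

Note that $x_1$ then has infinite order.

\begin{lemma}\label{groups}
A finitely generated group $Q$ is freely linked in each of the following cases:
\begin{enumerate}
\item[(a)] $Q$ acts isometrically on a geodesic Gromov hyperbolic space, with two loxodromic elements that have no common fixed point at infinity;
\item[(b)] $Q$ has a finite dimensional linear representation whose image is not virtually solvable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) High powers of two loxodromic elements with disjoint pairs of fixed points form a free pair. Let $y,z$ be such elements. Put $x_1=y$, and let $x_2$ be a power of $z$ which moves the fixed pair of $y$ off itself. This settles $i=2$. The group $\langle x_1,x_2\rangle$ contains infinitely many conjugates of $y$ with pairwise disjoint fixed pairs. For any $x\in Q$, one of them has no common fixed point with $xyx^{-1}$. So $x_3,\dots,x_r$ may be any generators of $Q$.

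(b) The proof of the Tits alternative \cite{Ti} provides a normal subgroup $Q_0$ of finite index, an irreducible representation of $Q_0$ of dimension at least two over a local field with Zariski connected image, and an element $y\in Q_0$ such that $y$ and $y^{-1}$ are proximal. Let $U$ be the set of $x\in Q_0$ such that $x$ and $x^{-1}$ map the attracting points of $y^{\pm1}$ outside the repelling hyperplanes of $y^{\pm1}$. For $x\in U$ and large $m$ the pair $(y^m,xy^mx^{-1})$ is free, by ping-pong. The set $U$ is Zariski open, and it is non-empty by irreducibility and connectedness. Therefore $Q_0=U\cdot U$, and $Q_0$ is generated by $x_1=y$ and finitely many elements of $U$. These generators satisfy the condition of Definition \ref{linked}. Since $Q_0$ is normal and contains a free pair, the list may be continued by arbitrary generators of $Q$.
\end{proof}

Case (a) includes the non-elementary word hyperbolic groups and all finitely generated acylindrically hyperbolic groups.

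\section{Theorems}

\begin{theorem}\label{main}
Let $M$ be a closed connected smooth manifold of dimension $n\geq5$, and let $p:\hat M\to M$ be a connected regular covering whose group is freely linked. Then there is a smooth vector field $V$ on $M$ such that $R_p(V)$ consists of exactly $|\chi(M)|$ hyperbolic zeros. In particular the following are equivalent:

{\rm (I)}. $\chi(M)=0$.

{\rm (II)}. There is a smooth flow on $M$ whose lift to $\hat M$ has no chain recurrent points.

{\rm (III)}. There is a non-empty $C^0$-open set of smooth vector fields on $M$ which have no zeros and no trivial closed orbits.
\end{theorem}

The equivalence follows from the first assertion, Lemma \ref{compact} and the Poincar\'e--Hopf theorem. The latter also shows that the number $|\chi(M)|$ cannot be lowered.

\begin{cor}
Every closed negatively curved manifold of odd dimension $n\geq5$ carries a nowhere zero vector field $V$ such that no vector field $C^0$-close to $V$ has a contractible closed orbit.
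\end{cor}

For linear and hyperbolic groups we obtain a sharp alternative.

\begin{cor}
Let $Q$ be a finitely generated group which is linear or word hyperbolic, and let $n\geq5$. Then {\rm (I)} implies {\rm (II)} for all connected $Q$-coverings of closed $n$-manifolds if and only if $Q$ is not amenable.
\end{cor}

\begin{proof}
If $Q$ is not amenable, apply Lemma \ref{groups} and Theorem \ref{main}. Suppose that $Q$ is amenable, with $r\geq2$ generators. Let $M$ be the connected sum of $r$ copies of $S^1\times S^{n-1}$ and, if $n$ is even, of $r-1$ copies of $S^2\times S^{n-2}$. Then $\chi(M)=0$, and $M$ has a connected $Q$-covering whose first $L^2$-Betti number is at least $r-1$. Now apply Proposition \ref{amen}.
\end{proof}

The flows which we construct for Theorem \ref{main} have attractors. These can be avoided by combining the construction with a closed 1-form.

\begin{theorem}\label{vol}
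Let $M$ be a closed connected smooth manifold of dimension $n\geq6$ with $\chi(M)=0$. Assume that there is an epimorphism $\xi:\pi_1(M)\to\Z$ whose kernel is finitely generated and contains a free pair. Then $M$ carries a smooth flow which preserves a smooth volume and whose lift to the universal covering has no chain recurrent points.
\end{theorem}

Nothing is assumed about the higher Novikov homology of $\xi$. If it does not vanish, $\xi$ contains no closed 1-form without zeros, and the flow cannot be obtained as a suspension in this class.

\begin{cor}
Let $M$ be a closed hyperbolic manifold of odd dimension $n\geq7$ with virtually special fundamental group, for instance an arithmetic manifold of simplest type \cite{BHW}. Then a finite covering of $M$ carries a volume preserving flow whose lift to hyperbolic space has no chain recurrent points.
\end{cor}

\begin{proof}
The group $\pi_1(M)$ is virtually RFRS \cite{Ag}, and its first $L^2$-Betti number vanishes \cite{Lu}. By Kielak's theorem \cite{Ki}, an infinite finitely generated group with these two properties has a finite index subgroup which maps onto $\Z$ with finitely generated kernel. Here the kernel is an infinite normal subgroup of a non-elementary hyperbolic group, so it contains a free pair.
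\end{proof}

Both theorems rest on the next proposition, which is proved in the appendix. Let $P$ be a pair of pants. Denote by $\partial_-P$ the union of two of its boundary circles and by $\partial_+P$ the third.

\begin{prop}\label{pants}
There is a smooth vector field $V_0$ on $P\times S^1$ which points outward along $\partial_-P\times S^1$ and inward along $\partial_+P\times S^1$, such that for small $\delta$ every $\delta$-loop of $V_0$ projects to a non-contractible loop in $P$.
\end{prop}

\section{Blocks and handles}

In this section a {\it cobordism} is a compact $n$-manifold $A$, $n\geq5$, with boundary $\partial_-A\sqcup\partial_+A$ and with a given principal $Q$-bundle. The bundle tells us which loops are trivial. Vector fields on $A$ are required to point inward along $\partial_+A$ and outward along $\partial_-A$. Handles are attached to $\partial_+A$. We round corners and absorb collars without comment, and use the rearrangement of handles as in \cite{Mi}.

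We call $A$ {\it escaping} if it carries a vector field which has no trivial $\delta$-loops for some $\delta$. We call $A$ {\it passable} if this field can be chosen so that, in addition, for every $\delta$ each point lies on a $\delta$-path from $\partial_+A$ to $\partial_-A$. A product cobordism is passable.

For small $\delta$, a $\delta$-path can cross a compact hypersurface transverse to the field in one direction only. So a $\delta$-loop cannot cross such a hypersurface if it separates. It follows that both properties are preserved by composition of cobordisms. Reversing the field, we see that they are also preserved by turning a cobordism upside down.

For $1\leq k\leq n-3$ put $d=n-k-1\geq2$ and
$$Z=P\times D^{k-1},\qquad Y=(\partial_-P\times D^{k-1})\cup(P\times\partial D^{k-1})\subset\partial Z.$$
The surface $P$ is a collar on $\partial_-P$ with one 1-handle, which has a foot on each of the two circles. Multiplying by $D^{k-1}$, we see that $Z$ is a collar on $Y$ with one $k$-handle, attached along $S^{k-1}\times D^1\subset Y$. The rest of $Y$ consists of two 1-handles, coming from the arcs of $\partial_-P$ outside the feet. The $i$-th of them joins $(q_i,1)$ to $(q_i,-1)$, where $q_1,q_2\in S^{k-1}$ are antipodal points.

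The {\it block of index $k$} is
$$B_k=Z\times S^1\times D^{d-1},\qquad\text{to be attached along}\quad Y\times S^1\times D^{d-1}.$$
Cutting $S^1$ into two arcs shows that attaching $B_k$ amounts to attaching a $k$-handle and a $(k+1)$-handle; up to a collar it is a round handle in the sense of \cite{As}. We say that $B_k$ is {\it freely attached} if, in the resulting cobordism, the circle $S^1$ is trivial and $\pi_1(P)\to Q$ is injective.

\begin{lemma}\label{attach}
Let $A'=A\cup B_k$ with $B_k$ freely attached. If $A$ is escaping, so is $A'$. If $A$ is passable and $k\geq2$, then $A'$ is passable.
\end{lemma}

\begin{proof}
On $B_k=(P\times S^1)\times D^{k-1}\times D^{d-1}$ take the field $(V_0,x,-y)$, where $V_0$ is given by Proposition \ref{pants} and $x,y$ are the coordinates on the two discs. It leaves $B_k$ through the attaching region and enters through the rest of the boundary. As for an ordinary handle, we glue its flow lines to those of the field on $A$ and round the corner transversally to them.

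For small $\delta$, a $\delta$-loop which has entered $A$ cannot leave it. So each $\delta$-loop lies in $A$ or in $B_k$. A $\delta$-loop in $B_k$, taken in the product metric, projects to a $\delta$-loop of $V_0$, and hence to a non-contractible loop in $P$. Since the block is freely attached, the loop is not trivial.

If $k\geq2$, both discs have positive dimension. From any point of $B_k$, a $\delta$-path can make $x\neq0$ and then follow the flow until it reaches the attaching region. In backward time it can make $y\neq0$ and reach the rest of the boundary. Joining these paths to those in $A$ proves the second claim.
\end{proof}

The next lemma raises the index of a handle by two at the cost of one block.

\begin{lemma}\label{raise}
Let $h$ be a $k$-handle attached to $A$, where $1\leq k\leq n-3$. Suppose that there are loops $\ell_1,\ell_2$ in $\partial_+A$, based at the points $q_1,q_2$ of the attaching sphere, which represent a free pair in $Q$ when $q_1$ and $q_2$ are joined by the diameter of the core of $h$. Then $A\cup h$ is obtained from $A$ by freely attaching $B_k$ and then attaching a $(k+2)$-handle.
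\end{lemma}

\begin{proof}
Replacing the loops by their squares, we may assume that they preserve orientation. Write the attaching map of $h$ as an embedding of $S^{k-1}\times D^1\times D^d$. The attaching sphere has codimension at least three in $\partial_+A$, and $\dim\partial_+A\geq4$. So there are disjoint embedded arcs outside the attaching region, the $i$-th joining $(q_i,1,0)$ to $(q_i,-1,0)$, which together with $q_i\times D^1\times0$ represent $\ell_i$. The only obstruction to thickening an arc with prescribed ends is orientability. Hence the attaching map extends along these arcs to an embedding
$$e:Y\times D^d\to\partial_+A.$$
Attaching $Z\times D^d$ along $e$ is the same as attaching $h$. The group $\pi_1(P)$ is freely generated by the two circles of $\partial_-P$, joined by the core of the 1-handle of $P$. They represent the given free pair, so $\pi_1(P)$ injects into $Q$.

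Let $C\subset D^2\subset D^d$ be the circle of radius $1/2$ about the origin, with tubular neighbourhood $C\times D^{d-1}$. The block $B_k=Z\times C\times D^{d-1}$ is freely attached, since $C$ is contractible in $D^d$. Up to a collar, $D^d$ is obtained from $C\times D^{d-1}$ by attaching a 2-handle. Since $Z$ is a collar on $Y$ with one $k$-handle, the rest of $Z\times D^d$ consists of collars and one $(k+2)$-handle.
\end{proof}

The following is a version of Asimov's lemma \cite{As} that two independent handles of adjacent indices form a round handle. We need to know that this round handle extends to a freely attached block.

\begin{lemma}\label{pair}
Let $k\in\{2,3\}$ and $k\leq n-3$. Suppose that $\partial_+A$ is connected and that the image of its fundamental group in $Q$ contains a free pair. Let a $k$-handle $h$ and a $(k+1)$-handle $g$ be attached to $A$ along disjoint regions. Then $A\cup h\cup g$ is obtained from $A$ by freely attaching $B_k$.
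\end{lemma}

\begin{proof}
The attaching sphere $K$ of $g$ has codimension $d\geq2$. So we can construct $e$, $C$ and $B_k$ for the handle $h$ as in Lemma \ref{raise}, with the image of $e$ disjoint from the attaching region of $g$.

Write $C=I_0\cup I_1$, where $I_0$ is a short arc. Accordingly $B_k$ consists of a collar, a $k$-handle $h_0$ and a $(k+1)$-handle $h_1$. The handle $h_0=D^k\times\beta$ is attached along $S^{k-1}\times\beta$, where $\beta\subset D^1\times D^d$ is a small ball meeting $C$ in $I_0$. An isotopy supported near the attaching region of $h$ therefore identifies $A\cup h_0$ with $A\cup h$. The attaching sphere of $h_1$ is
$$\Sigma=(S^{k-1}\times I_1)\cup(D^k\times\partial I_1).$$
Let $\Omega$ be the part of the flat disc bounded by $C$ which lies outside the interior of $\beta$, and let $J$ be the arc $\Omega\cap\partial\beta$. Then $\Sigma$ bounds the embedded $(k+1)$-disc
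$$\Delta=(S^{k-1}\times\Omega)\cup(D^k\times J)\subset\partial_+(A\cup h_0).$$

We now change the attaching map of $B_k$. Choose a point of $S^{k-1}\times\operatorname{int}I_1$ whose first coordinate is away from the feet of the two 1-handles of $Y$. Join it to $K$ by an embedded arc which first runs radially outward in the plane of $C$ to the boundary of $e(Y\times D^d)$, and then stays outside this set. Such an arc exists because $e(Y\times D^d)$ is a regular neighbourhood of a complex of codimension at least three. The arc meets $\Delta$ only in its initial point.

Form the connected sum of $S^{k-1}\times C$ with $K$ along the arc. As the normal bundle of $K$ is trivial, the framing of $S^{k-1}\times C$ extends over the new summand, and it can be changed there by any element of $\pi_k(SO(d))$. Near the chosen point the attaching region of $B_k$ is just a framed tubular neighbourhood of $S^{k-1}\times C$. After making this neighbourhood thin, we therefore obtain a new attaching map for $B_k$.

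The handle $h_0$ is unchanged. The attaching sphere of $h_1$ has become $\Sigma\# K$. Shrinking $\Sigma$ across $\Delta$ and then along the arc gives an isotopy of this sphere to $K$. Choose the framing on the summand so that the isotopy carries it to the framing of $g$. Since $k\leq3$, the parametrization of the sphere plays no role. Thus the new $A\cup B_k$ is diffeomorphic to $A\cup h\cup g$, by a map whose restriction to $A$ is homotopic to the inclusion.

It remains to check that the attachment is free. The circle $q_1\times C$ and the slices $Y\times\theta$, $\theta\in I_0$, lie in $\partial_+A$ and were not affected by the connected sum. Since $k\geq2$, the slice contains a copy $P\times\{\mathrm{pt}\}$ of $P$. So the circle is still trivial, and $\pi_1(P)$ still injects.
\end{proof}

\begin{prop}\label{cob}
Let $W$ be a connected cobordism of dimension $n\geq5$ such that the image $H$ of $\pi_1(W)$ in $Q$ contains a free pair. Assume that both ends of $W$ are non-empty and connected, and that their fundamental groups map onto $H$. Then $W$ is a composition $A\cup W_0\cup A'$, where $A$ and $A'$ are escaping and $W_0$ has a handle decomposition in which all handles have the same index.

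If $n\geq6$ and $W$ has a handle decomposition with indices in $[2,n-2]$, then $A$ and $A'$ can be chosen passable.
\end{prop}

\begin{proof}
Put $m=1$ for the first assertion and $m=2$ for the second. Then $n\geq m+4$, and $W$ has a handle decomposition with indices in $[m,n-m]$.

We start with collars $A$ of $\partial_-W$ and $A'$ of $\partial_+W$, and enlarge them by blocks $B_k$ with $m\leq k\leq n-3$; the cobordism $A'$ is treated upside down. At every stage $A$ is built from a collar by handles of indices between $1$ and $n-2$. So it is connected, and is built from $\partial_+A$ by handles of index at least two. Hence $\partial_+A$ is connected, and its fundamental group maps onto $\pi_1(A)$ and onto $H$. The same holds for the inner end of $A'$. The loops required in Lemmas \ref{raise} and \ref{pair} are therefore always available.

{\it Step 1.} Suppose that the largest index $j$ of a handle between $A$ and $A'$ is at least $m+2$. Arrange that such a handle comes last. Upside down it is attached to $A'$ with index $k=n-j$, and $m\leq k\leq n-3$. Apply Lemma \ref{raise} and add the block to $A'$. This replaces the handle by one of index $j-2\geq m$. After finitely many repetitions only the indices $m$ and $m+1$ remain.

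{\it Step 2.} Put the $m$-handles first. Apply Lemma \ref{raise} to the first of them and add the block to $A$. Move the remaining $m$-handles in front of the new $(m+2)$-handle, and repeat. In the end, what is attached to $A$ is a family of $(m+2)$-handles, {\it followed by} the $(m+1)$-handles. By general position, a handle can be moved off an earlier handle of equal or larger index. So all these handles can be attached to $A$ along pairwise disjoint regions.

{\it Step 3.} As long as both indices occur, choose one handle of each index and add the two to $A$. By Lemma \ref{pair}, with $k=m+1\leq n-3$, this is a free attachment of a block. The other handles remain disjointly attached. Finally only one index is left.

By Lemma \ref{attach}, the cobordisms $A$ and $A'$ are escaping, and they are passable if $m=2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $x_1,\dots,x_r$ be generators of $Q$ as in Definition \ref{linked}, and put $H_i=\langle x_1,\dots,x_i\rangle$. We construct compact connected submanifolds $A_i\subset M$ of codimension zero such that
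\begin{itemize}
\item $A_i$ is escaping, with $\partial_-A_i=\emptyset$;
\item $A_i$ has a handle decomposition with indices at most two;
\item the image of $\pi_1(A_i)$ in $Q$ is $H_i$.
\end{itemize}

Let $A_1$ be a tubular neighbourhood of an embedded circle representing $x_1$. It carries an inward field which projects to the rotation of the circle. For small $\delta$ each $\delta$-loop represents a positive power of $x_1$, and $x_1$ has infinite order. So $A_1$ is escaping.

Suppose that $A_{i-1}$ has been constructed. It is built from its boundary by handles of index at least $n-2\geq3$. Hence $\partial A_{i-1}$ is connected, its fundamental group maps onto $H_{i-1}$, and paths with ends on it can be pushed out of the interior of $A_{i-1}$. Choose an embedded arc outside $A_{i-1}$ which represents $x_i$ and has both ends on $\partial A_{i-1}$ near a base point. Thicken it to a 1-handle $h$.

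Let $a,b\in H_{i-1}$ be such that $(a,x_ibx_i^{-1})$ is a free pair. Loops representing $a$ and $b$ at the two feet of $h$ satisfy the assumption of Lemma \ref{raise}. So $A_{i-1}\cup h$ is the union of $A_i=A_{i-1}\cup B_1$ and a 3-handle. The manifold $A_i$ is escaping by Lemma \ref{attach}, and it has handles of index at most two. A 3-handle does not change the fundamental group, so the image of $\pi_1(A_i)$ is $H_i$.

Put $A_-=A_r$. The fundamental group of its complement maps onto $Q$. We can therefore repeat the construction there and obtain a second such submanifold $A_+$, disjoint from $A_-$. Let $W$ be the closure of $M-(A_-\cup A_+)$, with $\partial_\pm W=\partial A_\pm$. Both ends are connected, so $W$ is connected, and it satisfies the assumptions of Proposition \ref{cob} with $H=Q$. Thus
$$M=(A_-\cup A)\cup W_0\cup(A'\cup A_+),$$
where $A_+$ is taken upside down and both bracketed cobordisms are escaping.

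On these two cobordisms take fields without trivial $\delta$-loops. On $W_0$ take the negative gradient of a Morse function whose critical points all have the same index. Glue the three fields to a smooth field $V$ on $M$. For small $\delta$ every trivial $\delta$-loop lies in $W_0$, and the chain recurrent set of the gradient flow consists of its zeros. Therefore $R_p(V)$ is the set of zeros of $V$. These are hyperbolic and have the same index, so by the Poincar\'e--Hopf theorem their number is $|\chi(M)|$. \qed

\section{Proof of Theorem \ref{vol}}

Let $Q=\pi_1(M)$. We use the following result of Latour \cite{La}; see also \cite{Sz}, and \cite{BNS} for this form of the hypothesis. {\it If $n\geq5$ and $\xi:\pi_1(M)\to\Z$ is an epimorphism with finitely generated kernel, then $\xi$ is represented by a Morse map $M\to S^1$ without critical points of indices $0,1,n-1,n$.}

Let $F$ be a regular fibre of such a map, and let $W$ be $M$ cut open along $F$. The infinite cyclic covering of $M$ is built from $F$ by attaching handles of index at least two on both sides. So $F$ is connected, and $\pi_1(F)$ maps onto $H=\ker\xi$. Hence the second part of Proposition \ref{cob} applies to $W$. The resulting field on $W$ can be closed up to a field on $M$ whose zeros all have the same index. Since $\chi(M)=0$ there are none, and $W_0$ is a product. Thus $W$ is passable.

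Let $V$ be a field on $W$ as in the definition of this property. Fix $\delta>0$ such that there are no trivial $\delta$-loops, and such that the open convex cones
$$\mathcal C_x=\{\lambda v;\ \lambda>0,\ |v-V(x)|<\delta\}$$
do not contain zero and are transverse to $\partial W$.

We now argue as Sullivan does in \cite{Su}. Fix a smooth positive density $\mu$ on $W$. Every point of $W$ lies on a $\delta$-path from $\partial_+W$ to $\partial_-W$, which we may take smooth and embedded. Choose a tube $D^{n-1}\times[0,1]$ around it, with ends in $\partial W$ and with coordinates $(y,s)$ such that $\partial_s$ lies in the cones. Write $\mu=J\,dy\,ds$. If $b\geq0$ is a bump function on $D^{n-1}$, then $b(y)J^{-1}\partial_s$ is a divergence free field on $W$. By compactness, a finite sum $V'$ of such fields vanishes nowhere. By convexity, $V'(x)\in\mathcal C_x$ for all $x$. For small $\delta'$ every $\delta'$-loop of $V'$ is a reparametrized $\delta$-loop of $V$, and so it is not trivial.

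In flow coordinates near the two ends of $W$ we have $V'=\partial_s$ and $\mu=\alpha_\pm\,ds$, where $\alpha_\pm$ are positive densities on $F$. They have the same total mass, since $V'$ is divergence free. By Moser's theorem \cite{Mo}, a diffeomorphism of $F$ isotopic to the identity carries one to the other. Glue the ends of $W$ by this diffeomorphism. The result is diffeomorphic to $M$, and $V'$ becomes a smooth volume preserving field transverse to $F$.

For small $\delta'$, a $\delta'$-loop which meets $F$ always crosses it in the same direction, so $\xi$ does not vanish on it. Every other $\delta'$-loop lies in $W$. In both cases the loop is not contractible in $M$. \qed

\section*{Appendix: Proof of Proposition \ref{pants}}

Take a complete hyperbolic pair of pants with three funnels. In each funnel the metric is $dr^2+\cosh^2r\,dt^2$, where $r\geq0$ is the distance from the convex core and $t$ is a periodic coordinate. Put $r=0$ on the core and $P=\{r\leq3\}$. The unit tangent bundle of $P$ is $P\times S^1$. We give it the Sasaki metric.

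Over a funnel let $\varphi$ be the angle between a unit vector and $\partial_r$. Put $\varepsilon=1$ in the two funnels which meet $\partial_-P$, and $\varepsilon=-1$ in the third. Let $\kappa$ be a smooth non-decreasing function with $\kappa(r)=0$ for $r\leq1$ and $\kappa(r)=1$ for $r\geq2$. Define $V_0$ to be the geodesic vector field over the core, and over the funnels by
$$\dot r=\cos\varphi+2\varepsilon\kappa(r),\qquad
\dot t=\frac{\sin\varphi}{\cosh r}+\kappa(r),\qquad
\dot\varphi=-\tanh r\,\sin\varphi.$$
For $r\leq1$ these are the equations of the geodesic flow, so $V_0$ is smooth. At $r=3$ the sign of $\dot r$ is $\varepsilon$, which gives the required behaviour at the boundary.

Consider a $\delta$-loop with $\delta$ small. Over the funnels it satisfies these equations up to errors $O(\delta)$. In particular $u=\cos\varphi$ satisfies
\begin{equation}\tag{$*$}
\dot u=(1-u^2)\tanh r+O(\delta).
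\end{equation}
We shall use the following remark. If a function increases strictly along a loop whenever its value lies in a given open interval, then it never takes a value in this interval. There are three cases.

{\it Case 1: the loop lies in $\{r\leq1\}$.} Then it is a $\delta$-loop of the geodesic flow. If its projection to $P$ were contractible, it would lift to a loop in the unit tangent bundle of the hyperbolic plane. Let $b$ be a Busemann function, and put $f(v)=db(v)$ for unit vectors $v$. Along the geodesic flow $\dot b=f$ and $\dot f=1-f^2$. Both functions have bounded gradient in the Sasaki metric. So along the lifted loop
$$\dot b=f+O(\delta),\qquad\dot f=1-f^2+O(\delta).$$
By the remark, $|f|\geq1/2$ along the whole loop. Then $b$ is strictly monotone, which is impossible.

{\it Case 2: the loop lies in the part $\{r\geq1/2\}$ of one funnel.} By $(*)$ and the remark, $|u|\geq0.99$ along the loop. So $u$ has constant sign and $|\sin\varphi|\leq0.15$. Where $\kappa(r)\leq1/4$, the derivative $\dot r$ is non-zero with the sign of $u$. Where $\kappa(r)\geq3/4$, it is non-zero with the sign $\varepsilon$. Hence $1/4<\kappa(r)<3/4$ at a point of the loop where $r$ is minimal. Since $\kappa$ is non-decreasing, $\kappa(r)>1/4$ along the whole loop. It follows that $\dot t>0$. So the loop winds around the funnel, and its projection is not contractible in $P$.

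{\it Case 3: the loop meets both $\{r<1/2\}$ and $\{r>1\}$.} Then it contains an arc in $\{r\geq1/2\}$ which starts and ends at $r=1/2$ and reaches $r=1$. At some moment on this arc $3/4\leq r\leq1$ and $\dot r>0$. At that moment $u\geq-c\delta$, where $c\delta$ bounds the error in the equation for $\dot r$. By $(*)$ we have $\dot u\geq1/4$ on the arc whenever $|u|\leq1/2$. So after a further time $O(\delta)$, during which $r$ changes by $O(\delta)$, we have $u>c\delta$, and this inequality persists to the end of the arc. From then on $\dot r>0$ whenever $r\leq1$. Thus the arc cannot return to $r=1/2$, and this case does not occur. \qed

\begin{thebibliography}{99}

\bibitem{Ag} I. Agol, {\em Criteria for virtual fibering}, J. Topol. \textbf{1} (2008), 269--284.

\bibitem{As} D. Asimov, {\em Round handles and non-singular Morse--Smale flows}, Ann. of Math. \textbf{102} (1975), 41--54.

\bibitem{BHW} N. Bergeron, F. Haglund, D. Wise, {\em Hyperplane sections in arithmetic hyperbolic manifolds}, J. London Math. Soc. \textbf{83} (2011), 431--448.

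\bibitem{BS} P. Bernard, S. Suhr, {\em Lyapounov functions of closed cone fields: from Conley theory to time functions}, Comm. Math. Phys. \textbf{359} (2018), 467--498.

\bibitem{BNS} R. Bieri, W. Neumann, R. Strebel, {\em A geometric invariant of discrete groups}, Invent. Math. \textbf{90} (1987), 451--477.

\bibitem{Ca} D. Calegari, {\em Universal circles for quasigeodesic flows}, Geom. Topol. \textbf{10} (2006), 2271--2298.

\bibitem{CG} J. Cheeger, M. Gromov, {\em $L_2$-cohomology and group cohomology}, Topology \textbf{25} (1986), 189--215.

\bibitem{Conl} C. Conley, {\em Isolated invariant sets and the Morse index}, CBMS Regional Conference Series in Mathematics 38, AMS, 1978.

\bibitem{Fa} M. Farber, {\em Zeros of closed 1-forms, homoclinic orbits and Lusternik--Schnirelman theory}, Topol. Methods Nonlinear Anal. \textbf{19} (2002), 123--152.

\bibitem{FKLZ1} M. Farber, T. Kappeler, J. Latschev, E. Zehnder, {\em Lyapunov 1-forms for flows}, arXiv:math/0210473.

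\bibitem{FKLZ2} M. Farber, T. Kappeler, J. Latschev, E. Zehnder, {\em Smooth Lyapunov 1-forms}, arXiv:math/0304137.

\bibitem{FM} S. Fenley, L. Mosher, {\em Quasigeodesic flows in hyperbolic 3-manifolds}, Topology \textbf{40} (2001), 503--537.

\bibitem{Fr} D. Fried, {\em The geometry of cross sections to flows}, Topology \textbf{21} (1982), 353--371.

\bibitem{HT} M. Handel, W. Thurston, {\em Anosov flows on new three manifolds}, Invent. Math. \textbf{59} (1980), 95--103.

\bibitem{KKT} T. Kato, D. Kishimoto, M. Tsutaya, {\em Morse inequalities for noncompact manifolds}, arXiv:2411.04463.

\bibitem{Ki} D. Kielak, {\em Residually finite rationally solvable groups and virtual fibring}, J. Amer. Math. Soc. \textbf{33} (2020), 451--486.

\bibitem{La} F. Latour, {\em Existence de 1-formes ferm\'ees non singuli\`eres dans une classe de cohomologie de de Rham}, Publ. Math. IH\'ES \textbf{80} (1994), 135--194.

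\bibitem{Lat} J. Latschev, {\em Relative structure cycles and the existence of smooth Lyapunov 1-forms for flows}, arXiv:math/0402081.

\bibitem{Lu} W. L\"uck, {\em $L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem{Ma} T. Marty, {\em Partial section II: classification for general flows}, arXiv:2512.05504.

\bibitem{Mi} J. Milnor, {\em Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

\bibitem{Mo} J. Moser, {\em On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{Sz} D. Sch\"utz, {\em Controlled connectivity of closed 1-forms}, Algebr. Geom. Topol. \textbf{2} (2002), 171--217.

\bibitem{Sc} S. Schwartzman, {\em Asymptotic cycles}, Ann. of Math. \textbf{66} (1957), 270--284.

\bibitem{Su} D. Sullivan, {\em Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. \textbf{36} (1976), 225--255.

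\bibitem{Ti} J. Tits, {\em Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\bibitem{Wi} F. W. Wilson, {\em On the minimal sets of non-singular vector fields}, Ann. of Math. \textbf{84} (1966), 529--536.

\end{thebibliography}

\end{document}
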